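\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\begin{document}
\title{Exponential curvature growth and cusp formation for density patches in infinite Prandtl number convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth density patch in the 2D transport-Stokes system stays smooth, and its curvature grows at most exponentially in time. We show that exponential growth occurs on the horizontally periodic strip. We construct a bounded $C^\infty$ patch with three components, arbitrarily close to a disk in measure, which forms a cusp at infinite time. The curvature at the tip is asymptotic to a multiple of $e^{3at}$, where $a$ is the strain rate at the rear stagnation point of a travelling wave, and the perimeter grows at least linearly. On the unit torus we also prove that the perimeter and curvature of a patch starting from the disk of radius one-half cannot both stay bounded.
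\end{abstract}

\section{Introduction}
In a very viscous fluid which conducts heat poorly, such as Earth's mantle, a warm plume keeps a sharp edge and moves without inertia. The Boussinesq equations with zero diffusivity and infinite Prandtl number reduce to the transport-Stokes system
\begin{equation}\label{eq:B}\tag{$B_*$}
\left\{\begin{aligned}
(\partial_t+u\cdot\nabla)\theta&=0,\\
-\Delta u+\nabla\Pi&=\theta e_2,\\
\operatorname{div}u&=0,
\end{aligned}\right.
\end{equation}
and a plume is modelled by a density patch $\theta(t)=\one_{P(t)}$.

As for vortex patches \cite{Ch,BC}, the boundary $\partial P(t)$ cannot become singular in finite time. Grayer \cite{G} proved on $\R^2$ and $\T^2$ that $C^{2+\mu}$ regularity persists, with a bound on the curvature that is exponential in time. Higher regularity is due to Lazar, Xue and Yang \cite{LXY}, and interfaces in the horizontally periodic strip are treated in \cite{GGS}. The simulation in \cite{G} develops sharp corner-like structures, and that paper leaves open whether a singularity can form at infinite time.

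The lower bounds known to us are algebraic. Park \cite{P} obtained algebraic growth of curvature and perimeter for a symmetric pair of patches in the viscous Boussinesq system. For symmetric Rayleigh--Taylor unstable interfaces of \eqref{eq:B} in the periodic strip, Gancedo, Granero-Belinch\'on, Hu, Salguero and Yao \cite{GGHSY} showed that the sum of length and curvature exceeds $t^{1/17-\epsilon}$ along a sequence of times. These proofs rest on the potential energy, as in \cite{KPY}, and do not describe the singularity. For Euler patches, the optimal rate has been reached with the help of a wall \cite{KL} or an imposed strain \cite{D}.

Our main result, Theorem \ref{thm:main}, closes the gap between algebraic and exponential growth for compact patches in the periodic strip. It gives an unforced smooth patch whose curvature grows exponentially for all time, and it identifies the singularity as a cusp. The growth comes from a hyperbolic stagnation point, as in \cite{KS,KL}. Here the point lies behind a rising plume, which is where falling drops are seen to grow tails \cite{KoL}.

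The difficulty is to keep this plume together forever, since no conservation law is known to do so. We first construct a travelling wave made of two lobes whose boundaries contain no stagnation point. We then attach a small disk to the stagnation point behind the wave. The disk is drawn out into a tail. We do not control the motion of this tail, and only show that it is left behind. Its effect on the lobes then decays exponentially and can be cancelled by the choice of their initial shape.

The result has two limitations: the patch has three components, and the domain is the strip. Heuristically, in $\R^2$ the tail exerts a non-integrable strain of order $1/(t\log t)$, and on $\T^2$ it meets the plume again. We do not settle the case of $\R^2$. On $\T^2$ we prove a weaker statement, Theorem \ref{thm:torus}, for simply connected patches as wide as the period cell.

Section \ref{sec:main} states the results, and Section \ref{sec:lem} proves the singular integral estimates. The travelling wave is constructed in Section \ref{sec:wave} and the cusp in Section \ref{sec:cusp}. Section \ref{sec:torus} treats the torus.

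\section{Main Results}\label{sec:main}
Let $\Sp=(\R/\Lambda\Z)\times\R$ with $\Lambda\ge10$. The scaling $\theta(\Lambda x,t/\Lambda)$ carries everything to period one. We write $B_r$ for the disk of radius $r$ about the origin, and call $\{x_1=0\}$ the axis. The velocity which decays as $|x_2|\to\infty$ is $u=G*\theta$, where $G=\nabla^\perp K$, $\nabla^\perp=(-\partial_2,\partial_1)$, and
\[
K(z)=\frac1{2\Lambda}\sum_{k\in\frac{2\pi}\Lambda\Z,\ k>0}\frac{1+k|z_2|}{k^2}\,e^{-k|z_2|}\sin kz_1
\]
solves $\Delta^2K=-\partial_1\delta_0$. The corresponding kernels of the plane are
\[
K^0(z)=-\frac{z_1}{4\pi}\Big(\log|z|-\frac12\Big),\qquad G^0=\nabla^\perp K^0 .
\]

\begin{lemma}\label{lem:K}
The kernel $K$ is odd in $z_1$, even in $z_2$ and smooth away from the origin, and $K-K^0$ is smooth in $B_\Lambda$. Moreover:
\begin{enumerate}
\item $|\nabla^jK(z)|\le C_{j,\Lambda}\,e^{-|z_2|/\Lambda}$ for $|z_2|\ge1$.
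\item If $\Lambda\ge4R$, then $\|K-K^0-c_\Lambda z_1\|_{C^4(B_R)}\le C_R\Lambda^{-2}$, where $c_\Lambda=\frac1{4\pi}\log\Lambda+O(1)$.
\item $\partial_1K(z)\le C+\frac1{4\pi}\log^+(\Lambda/|z|)$ for $|z_1|\le\Lambda/2$, with $C$ absolute.
\item $\|G*\theta\|_{C^{1,1/2}(\Sp)}\le C_\Lambda\|\theta\|_{L^4}$. If $\theta$ is supported in $\overline B_2$, then also $\|G^0*\theta\|_{C^{1,1/2}(B_R)}\le C_R\|\theta\|_{L^4}$.
\end{enumerate}
\end{lemma}

A \emph{patch} is a bounded open set $P\subset\Sp$ bounded by finitely many disjoint, embedded, contractible curves. Let $Z$ parametrize $\partial P$ on a union of circles, and put
\[
u_Z=G*\one_P,\qquad U(Z)=u_Z\circ Z,\qquad \iota(Z)=\inf_{\alpha\ne\beta}\frac{|Z(\alpha)-Z(\beta)|}{|\alpha-\beta|},
\]
with $|\alpha-\beta|=1$ for points on different circles. The contour equation is $\partial_tZ=U(Z)$.

\begin{lemma}\label{lem:U}
Let $k\ge1$.
\begin{enumerate}
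\item $U$ is a smooth map from the open subset $\{\iota>0\}$ of $C^k$ into $C^k$, and $\|U(Z)\|_{C^k}\le C(1+\|Z\|_{C^k})$, where $C$ depends only on $k$, $\Lambda$ and bounds for $\|Z\|_{C^1}$ and $1/\iota(Z)$.
\item If $Z$ is smooth, then $\nabla u_Z\circ Z$ is smooth, and $DU(Z)$ differs from multiplication by $\nabla u_Z\circ Z$ by a compact operator on $C^k$.
\end{enumerate}
\end{lemma}

The next lemma and its corollary carry the estimates of \cite{BC,G} over to the strip.

\begin{lemma}\label{lem:BC}
Let $P=\{\varphi>0\}$ be a patch, where $\varphi\in C^{1,1/2}$, and let $0<\ell\le1$ satisfy $\ell^{1/2}[\nabla\varphi]_{C^{1/2}}\le\inf_{\partial P}|\nabla\varphi|$. Then
\[
\|\nabla^2G*\one_P\|_{L^\infty}\le C_\Lambda\big(1+\log^+(|P|^{1/2}/\ell)\big).
\]
\end{lemma}

\begin{cor}\label{cor:up}
Every smooth patch in $\Sp$ generates a unique global smooth patch solution of \eqref{eq:B}. Its maximal curvature is at most $Ce^{Ct}$.
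\end{cor}

In the plane the unit disk rises without changing shape. This is the two-dimensional Hadamard--Rybczy\'nski drop (see \cite{M} for three dimensions; the remark in \cite{G} that a disk deforms does not apply in the plane). Its boundary is a separatrix, with stagnation points at the poles. Removing a thin layer along this separatrix and the axis gives the wave that we need. The construction is analogous to Norbury's vortex rings near Hill's vortex \cite{N}.

\begin{theorem}\label{thm:wave}
There is an absolute constant $R\ge3$ with the following property. For every $\varepsilon>0$ and all $\Lambda\ge\Lambda_0(\varepsilon)$ there are a smooth patch $W\subset B_{1+\varepsilon}$ with $|W\triangle B_1|<\varepsilon$ and a speed $V$ such that $v_*=G*\one_W-Ve_2$ satisfies:
\begin{enumerate}
\item $W$ is the union of a Jordan domain $W^+$, whose closure lies in $\{x_1>0\}$, and its mirror image in the axis. The field $v_*$ is tangent to $\partial W$ and does not vanish there.
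\item At a point $x_*=(0,-s_*)$ we have $v_*(x_*)=0$ and $\nabla v_*(x_*)=\operatorname{diag}(-a,a)$, where $|s_*-1|+|a-\frac18|<\varepsilon$.
\item $v_{*,2}<0$ on the axis below $x_*$, and $v_{*,2}\le-1$ on $\{x_2\le-R\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and all $\Lambda\ge\Lambda_0(\varepsilon)$ there is a $C^\infty$ patch $P_0\subset B_{1+\varepsilon}$ with three simply connected components and $|P_0\triangle B_1|<\varepsilon$ whose evolution is as follows. For a wave as in Theorem \ref{thm:wave},
\[
P(t)=Vte_2+\big(W(t)\cup E(t)\big),
\]
where $W(t)$ has two components, $E(0)$ is a round disk, and:
\begin{enumerate}
\item There is a particle $p(t)\in\partial E(t)$ at which the curvature $\kappa(t)$ satisfies
\[
\lim_{t\to\infty}e^{-3at}\kappa(t)=\kappa_\infty\in(0,\infty).
\]
\item The length of $\partial E(t)$ is at least $t/C$ for all $t\ge0$.
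\item As $t\to\infty$, the curves $\partial W(t)$ converge to $\partial W$ exponentially in every $C^k$, the tip $p(t)$ converges to $x_*$, and $\overline{E(t)}$ converges locally in Hausdorff distance to the ray $\{(0,x_2):x_2\le-s_*\}$.
\end{enumerate}
\end{theorem}

Thus the exponential form of the bound in Corollary \ref{cor:up} cannot be improved. By symmetry, the same solution also solves \eqref{eq:B} in the vertical channel $|x_1|<\Lambda/2$ with stress-free walls.

Our last result concerns $\T^2=\R^2/\Z^2$, with velocity of mean zero. We lift the patch to the plane and write $L(t)$ for the length of its boundary. We write $\kappa_{\max}(t)\in[0,\infty]$ for the Lipschitz constant of its unit tangent.

\begin{theorem}\label{thm:torus}
Let $P_0\subset(-\frac12,\frac12)\times\R$ be a $C^2$ Jordan domain of area less than one which projects injectively to $\T^2$. Suppose that it is symmetric about the axis and that its closure meets $\{x_1=\frac12\}$. Then
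\[
\sup_{0\le s\le t}\big(L(s)+\kappa_{\max}(s)\big)\ge t^{1/30}/C\qquad\text{for all }t\ge0 .
\]
\end{theorem}

This applies to the disk of radius one-half, which is how the simulated datum is described in \cite{G}. The level-set function printed there corresponds to radius one-quarter, and that case remains open.

\section{Proof of Lemmas \ref{lem:K}, \ref{lem:U} and \ref{lem:BC}}\label{sec:lem}
\begin{proof}[Proof of Lemma \ref{lem:K}]
The parities and (i) follow from the series. Let $K_1$ be the kernel for period one, so that $K(z)=\Lambda K_1(z/\Lambda)$. The difference $K_1-K^0$ is biharmonic in $B_1$. By parity it equals a multiple of $z_1$ up to a smooth error $O(|z|^3)$. Since
\[
\Lambda K^0(z/\Lambda)=K^0(z)+\frac{z_1}{4\pi}\log\Lambda,\qquad \partial_1K(z)=(\partial_1K_1)(z/\Lambda),
\]
we obtain (ii) and (iii). Finally, $\nabla^2G^0$ is a Calder\'on--Zygmund kernel. Hence $G*\theta$ is bounded in $W^{2,4}(\Sp)$ and $G^0*\theta$ in $W^{2,4}(B_R)$, and Morrey's embedding gives (iv).
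\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:U}]
Orient $Z$ so that $P$ lies to its right. Green's theorem gives
\[
U(Z)(\alpha)=\int K\big(Z(\alpha)-Z(\beta)\big)Z'(\beta)\,d\beta .
\]
Insert a smooth cutoff $\chi(\alpha-\beta)$ to a small neighbourhood of the diagonal. The part away from the diagonal and the contribution of $K-K^0$ have smooth kernels, and satisfy (i). Differentiate the remaining part once in $\alpha$. Apart from another term supported away from the diagonal, we get
\begin{equation}\label{eq:dU}
\int\chi(-\sigma)\Big[\Big(\nabla K^0\big(Q_\sigma(\alpha)\big)-\frac{\log|\sigma|}{4\pi}e_1\Big)\cdot Z'(\alpha)\Big]Z'(\alpha+\sigma)\,d\sigma ,
\end{equation}
where $Q_\sigma(\alpha)=\int_0^1Z'(\alpha+s\sigma)\,ds$ and $|Q_\sigma|\ge\iota(Z)$. The functions $Q_\sigma$, $Z'$ and $Z'(\cdot+\sigma)$ are bounded linear images of $Z\in C^k$ in $C^{k-1}$, uniformly in $\sigma$. The integrand is a smooth function of these three, and $\log|\sigma|$ is integrable. So (i) follows from the usual composition and product estimates in $C^{k-1}$.

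The same substitution shows that $\nabla u_Z\circ Z$ is smooth when $Z$ is. If $n$ is the outer normal, then
\[
DU(Z)\xi=(\nabla u_Z\circ Z)\xi+\int G\big(Z(\cdot)-Z(\beta)\big)\,(\xi\cdot n)(\beta)\,|Z'(\beta)|\,d\beta .
\]
As in \eqref{eq:dU}, the function $\alpha\mapsto G(Z(\alpha)-Z(\alpha+\sigma))$ has $C^k$ norm $O(1+|\log|\sigma||)$. Smoothly removing $|\sigma|<\epsilon$ therefore changes the integral operator by $O(\epsilon|\log\epsilon|)$ in norm. What is left has a smooth kernel, so the integral operator is compact.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BC}]
Away from the origin, $\nabla^2G^0$ is even, homogeneous of degree $-2$, and has mean zero on circles. For such a kernel, the principal value integral over $P\cap B(x,\ell)$ is bounded by a constant independent of $x$, $P$ and $\ell$. This is the consequence of the Geometric Lemma proved in \cite[Proposition 1]{BC}, and it is applied to the present kernel in \cite[Section 5]{G}. The region $\ell<|x-y|<1$ contributes at most
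\[
C\int_{P\setminus B(x,\ell)}|x-y|^{-2}\,dy\le C\big(1+\log^+(|P|^{1/2}/\ell)\big).
\]
The rest of $\nabla^2G$ is an integrable function plus a multiple of $\delta_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:up}]
By Lemma \ref{lem:U}, the contour equation is an ODE in each $C^k$. By Lemma \ref{lem:K}(iv), the velocity is bounded in $C^{1,1/2}$ uniformly in time. Hence $\|Z\|_{C^1}$ and $1/\iota(Z)$ are at most $Ce^{Ct}$, and the bound in Lemma \ref{lem:U}(i) makes the solution global in every $C^k$. For a transported level-set function we may take $\ell=e^{-Ct}/C$ in Lemma \ref{lem:BC}, so $\|\nabla^2u\|_{L^\infty}\le C(1+t)$. It follows that $|\partial_tZ''|\le C|Z''|+C(1+t)|Z'|^2$, which gives the curvature bound.
\end{proof}

\section{Proof of Theorem \ref{thm:wave}}\label{sec:wave}
Let $\theta$ be bounded, even in $x_1$ and supported in $\overline B_2$. Then $K*\theta$ is odd in $x_1$, and we set
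\[
T\theta(x)=\frac{(K*\theta)(x)}{x_1}=\int_0^1(\partial_1K*\theta)(sx_1,x_2)\,ds,\qquad F\theta=T\theta-(T\theta)(1,0).
\]
With $V=(T\theta)(1,0)$, the field $G*\theta-Ve_2$ has stream function $x_1F\theta$. We look for $\theta$ which is the indicator of $\{x\in B_2:|x_1|F\theta>\delta\}$.

Define $F^0$ in the same way from $K^0$. For $\theta=\one_{B_1}$ the vorticity is $-x_1/2$ inside the disk and $-x_1/(2r^2)$ outside, where $r=|x|$. Solving for the stream function gives
\[
f_0:=F^0\one_{B_1}=\begin{cases}\frac1{16}(1-r^2),&r\le1,\\[2pt] \frac1{16}(1-r^{-2})-\frac14\log r,&r\ge1 .\end{cases}
\]
This function is $C^{1,1}$ and strictly decreasing in $r$, with $f_0(1)=0$ and $f_0'(1)=-\frac18$. The term $c_\Lambda z_1$ in Lemma \ref{lem:K}(ii) only adds a constant to $T\theta$. Hence, for $|\theta|\le1$, fixed $R\ge2$ and large $\Lambda$,
\begin{equation}\label{eq:close}
\|F\theta-f_0\|_{C^1(B_R)}+\|x_1(F\theta-f_0)\|_{C^2(B_R)}\le C_R\big(\|\theta-\one_{B_1}\|_{L^4}+\Lambda^{-2}\big).
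\end{equation}
Also, $F$ is bounded from $L^4$ to $C^{1,1/2}(B_2)$.

Parametrize the unit circle by $\omega(\alpha)=(\sin\alpha,\cos\alpha)$. Let $X$ be the space of continuous functions on it which are even in both coordinates. For $\eta\in X$, let $\eta\,d\sigma$ be the corresponding measure on the circle, and let $\mathcal A\eta\in X$ be the restriction of $8F^0(\eta\,d\sigma)$ to the circle. Related linearizations in three dimensions are studied in \cite{BM}.

\begin{prop}\label{prop:lin}
The operator $\mathcal A$ is compact and $I-\mathcal A$ is invertible on $X$. As $\|\eta\|_{L^\infty}\to0$,
\begin{equation}\label{eq:lin}
F^0\one_{\{r<1+\eta\}}=f_0+F^0(\eta\,d\sigma)+o(\|\eta\|_{L^\infty})\quad\text{uniformly on }B_2 .
\end{equation}
\end{prop}
\begin{proof}
The kernel $\partial_1K^0$ has a logarithmic singularity. So the map sending $(x,r)$ to the function $\alpha\mapsto r\,\partial_1K^0(x-r\omega(\alpha))$ is uniformly continuous from $\overline B_2\times[\frac12,\frac32]$ to $L^1(d\alpha)$. This gives \eqref{eq:lin} in polar coordinates, and gives compactness by the Arzel\`a--Ascoli theorem.

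It remains to prove injectivity. If $\eta=\mathcal A\eta$, then $\eta(\pi/2)=0$, and
\[
K^0*(\eta\,d\sigma)=\sin\alpha\,\big(\tfrac18\eta+\text{const}\big)\quad\text{on the circle}.
\]
Write $\eta\sim\sum\eta_n\cos n\alpha$, where only even $n$ occur. We use
\[
K^0\big(\omega(\alpha)-\omega(\beta)\big)=\frac{\sin\alpha-\sin\beta}{4\pi}\Big(\frac12+\sum_{n\ge1}\frac{\cos n(\alpha-\beta)}n\Big)
\]
and compare the coefficients of $\sin m\alpha$ for odd $m\ge3$. The result is
\[
\frac18\Big(\frac{\eta_{m-1}}{m(m-1)}+\frac{\eta_{m+1}}{m(m+1)}\Big)=\frac{\eta_{m-1}-\eta_{m+1}}{16},
\]
that is,
\[
\eta_{m+1}=\frac{1-\frac2{m(m-1)}}{1+\frac2{m(m+1)}}\,\eta_{m-1}.
\]
These factors are positive and equal $1+O(m^{-2})$, so their product converges to a positive number. Since $\eta_n\to0$, we must have $\eta_2=0$, and then $\eta_n=0$ for all $n\ge2$. Thus $\eta$ is constant, and it vanishes because $\eta(\pi/2)=0$.
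\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Let $\mu$ be small, $\Lambda\ge1/\mu$ and $\delta=\mu^{17}$. Let $\mathcal K\subset X\times L^1(B_2)$ be the closed convex set of pairs $(\eta,\rho)$, even in both coordinates, with
\[
\|\eta\|_{L^\infty}\le\mu,\qquad0\le\rho\le1,\qquad\textstyle\int\rho\le\mu^8 .
\]
For such a pair put $\theta=\one_{\{r<1+\eta\}}-\rho$ and $f=F\theta$. By \eqref{eq:close} and \eqref{eq:lin},
\[
\|f-f_0\|_{C^1(B_2)}\le C\mu^{1/4},\qquad f=f_0+F^0(\eta\,d\sigma)+o(\mu)\ \text{ uniformly on }B_2 .
\]
Hence $\{f>0\}\cap B_2=\{r<1+\tilde\eta\}$ for a uniformly Lipschitz function $\tilde\eta=O(\mu)$. Expanding the equation $f((1+\tilde\eta)\omega)=0$ gives
\begin{equation}\label{eq:eta}
\tilde\eta=\mathcal A\eta+o(\mu),
\end{equation}
uniformly over $\mathcal K$ and $\Lambda\ge1/\mu$.

At a critical point of $x_1f$ in the region $\{x_1>0,\ r<1+\tilde\eta\}$, we have $\partial_2f=0$ and $f+x_1\partial_1f=0$. For $f_0$ these equations force $x=(1/\sqrt3,0)$. So every such critical point is near $(1/\sqrt3,0)$, where $x_1f$ is near $1/(24\sqrt3)$. In particular, $\delta$ is a regular value.

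Let $\tilde\rho$ be the indicator of $\{x\in B_2:f>0,\ |x_1|f\le\delta\}$. On this set $|x_1|\le\sqrt\delta$ or $0<f\le\sqrt\delta$, so $\int\tilde\rho\le C\sqrt\delta\le\mu^8$. Together with \eqref{eq:eta}, this shows that
\[
(\eta,\rho)\mapsto\big((I-\mathcal A)^{-1}(\tilde\eta-\mathcal A\eta),\ \tilde\rho\big)
\]
maps $\mathcal K$ into itself. The pair $(\tilde\eta,\tilde\rho)$ depends continuously on $f\in C^1$, because the relevant level sets have measure zero. The function $f$ depends continuously on $(\eta,\rho)$ and ranges over a precompact subset of $C^1$. As $\mathcal A$ is compact, Schauder's theorem gives a fixed point. There $\tilde\eta=\eta$ and $\tilde\rho=\rho$, so
\[
\theta=\one_W,\qquad W=\{x\in B_2:|x_1|f>\delta\}.
\]

The point $(1/\sqrt3,0)$ is a nondegenerate maximum of $x_1f_0$. By the $C^2$ bound in \eqref{eq:close}, $x_1f$ has exactly one critical point in the region above, and it vanishes on the boundary of that region. Hence $W^+=W\cap\{x_1>0\}$ is a Jordan domain with closure in $\{x_1>0\}$, bounded by a periodic orbit of $v_*=\nabla^\perp(x_1f)$. Parametrizing $\partial W$ by the time of this flow gives $Z'=U(Z)-Ve_2$. By Lemma \ref{lem:U}(i), $Z\in C^k$ implies $Z\in C^{k+1}$, so $\partial W$ is smooth. This proves (i).

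Lemma \ref{lem:K}(ii) gives $V=\frac{|W|}{4\pi}\log\Lambda+O(1)$, and $3\le|W|\le4$. For $x_2\le-R$ and $\Lambda\ge R$, Lemma \ref{lem:K}(iii) then gives
\[
v_{*,2}(x)\le C-\frac3{4\pi}\log(R-2),
\]
with $C$ absolute. Fix $R$ so that the right side is at most $-1$. On the axis $v_*=(0,f)$. Since $\partial_2f_0(0,-1)=\frac18$, the estimate \eqref{eq:close} on $B_R$ yields (ii) and the rest of (iii) for small $\mu$. The off-diagonal entries of $\nabla v_*(x_*)$ vanish by symmetry.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:cusp}
Fix a wave from Theorem \ref{thm:wave}, with its parameter $\varepsilon$ much smaller than both $1$ and the given $\varepsilon$. We work in the frame rising with speed $V$. Constants may depend on the wave and on $\Lambda$, but not on the radius $d$ of the small disk.

\subsection{A disk at the stagnation point}
Write $y=x_2+s_*$ and $\nu=a/10$, and let $Q=\{|x_1|\le r_0,\ |y|\le r_0\}$. Choose $r_0$ so small that the entries of $\nabla v_*-\operatorname{diag}(-a,a)$ are at most $\nu/2$ in size on $Q$, and that the wake
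\[
\mathcal W=\{|x_1|\le r_0,\ y\le r_0\}\cup\{x_2\le-R\}
\]
lies in $\{x_2<0\}$ and is disjoint from $\overline W$. By Theorem \ref{thm:wave}(iii) there are $c_1>0$ and $r_1\in(0,r_0)$ such that
\[
v_{*,2}\le-2c_1\quad\text{on}\quad\mathcal D=\{|x_1|\le r_1,\ y\le-r_0\}\cup\{x_2\le-R\}.
\]
Call a continuous field $b$ on $\Sp\times[0,\infty)$ \emph{admissible} if it is divergence-free, $b_1$ is odd and $b_2$ is even in $x_1$, and
\[
\sup_t\|b(t)\|_{C^{1,1/2}}\le\varepsilon_1:=\min(\nu r_0/10,\,c_1).
\]
We study the flow of $v=v_*+b$.

\begin{prop}\label{prop:disk}
There are $\gamma_0,C>0$ such that the following holds for all small $d$ and all admissible $b$.
\begin{enumerate}
\item The points whose trajectories stay in $Q$ for all $t\ge0$ form a graph $\Sigma=\{y=g(x_1)\}$. The function $g$ is $1$-Lipschitz and depends continuously on $b$ under locally uniform convergence.
\item Let $E_0$ be the highest open disk of radius $d$, centered on the axis, which lies below $\Sigma$. A particle of $\overline{E_0}\setminus\Sigma$ leaves $Q$ through the bottom at a finite time $t_Q$. It satisfies $|x_1|\le de^{-(a-\nu)t}$ for $t\le t_Q$, and afterwards it descends in $\mathcal D$ with speed at least $c_1$.
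\item The image $E(t)$ of $E_0$ lies in $\mathcal W$, and
\begin{equation}\label{eq:mass}
\int_{E(t)}e^{x_2/\Lambda}\,dx\le Cd\,e^{-\gamma_0t}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
On $Q$ the entries of $\nabla v-\operatorname{diag}(-a,a)$ are at most $\nu$ in size, and $v_1=0$ on the axis. So $|x_1|$ decays at rate at least $a-\nu$ along trajectories in $Q$. Also $v_2>0$ where $y\ge r_0/2$, and $v_2<0$ where $y\le-r_0/2$. The points which exit through the top and those which exit through the bottom therefore form two disjoint, relatively open sets. Their complement $\Sigma$ meets every vertical segment of $Q$, and trajectories from $\Sigma$ stay in $|y|<r_0/2$.

Let $(\Delta_1,\Delta_2)$ be the difference of two trajectories in $Q$. While $\Delta_2\ge0$,
\[
\Delta_2'\ge(a-\nu)\Delta_2-\nu|\Delta_1|,\qquad|\Delta_1|'\le-(a-\nu)|\Delta_1|+\nu\Delta_2 .
\]
Hence the cone $\Delta_2\ge|\Delta_1|$ is preserved, and in this cone
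\begin{equation}\label{eq:cone}
\Delta_2'\ge(a-2\nu)\Delta_2 .
\end{equation}
No two distinct points of $\Sigma$ can differ by a vector in the cone, so $\Sigma$ is a $1$-Lipschitz graph. If $b_n\to b$, then limits of trajectories staying in $Q$ also stay in $Q$. This gives the continuity in (i).

For $d\le r_0/4$ we have $\overline{E_0}\subset Q$. Compare a point $(x_1,y)$ below $\Sigma$ with $(x_1,g(x_1))$. By \eqref{eq:cone}, it exits through the bottom at a time
\[
t_Q\le\frac1{a-2\nu}\log\frac{2r_0}{g(x_1)-y}.
\]
On $\mathcal D$ we have $v_2\le-c_1$, and everywhere $|v_1|\le C|x_1|$. The particle therefore reaches $\{x_2\le-R\}$ within a further time $R/c_1$, during which $|x_1|\le de^{CR/c_1}\le r_1$. It then keeps descending. This proves (ii) and the inclusion $E(t)\subset\mathcal W$.

The particles with $t_Q>t/2$ occupy an area at most $4dr_0e^{-(a-2\nu)t/2}$. All others have $x_2\le-c_1t/2$ at time $t$. As the flow preserves area, \eqref{eq:mass} follows.
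\end{proof}

\subsection{The response of the lobes}
Let $\mathcal N$ be a compact neighbourhood of $\overline{W^+}$ which misses the axis and $\mathcal W$. Parametrize $\partial W^+$ by a solution of $Z_*'=v_*(Z_*)$, of period $\tau$. From now on $Z$ denotes the right lobe only, and $U(Z)$ includes the contribution of its mirror image. In an external field $w$ the lobe obeys
\begin{equation}\label{eq:lobe}
\partial_tZ=U(Z)-Ve_2+w(Z,t).
\end{equation}
For $w=0$ this has the solution $Z_*(\cdot+t)$. The next proposition is a Lyapunov--Perron argument in Lagrangian variables, in the spirit of \cite{LZ}. It does not require the wave to be stable.

\begin{prop}\label{prop:LP}
There are $\gamma\in(0,\gamma_0)$ and $\varepsilon_2,C>0$ with the following property. Suppose that, for every $k$, the field $w$ is continuous in time with values in $C^{k+1}(\mathcal N)$ and
\[
|w|_k:=\sup_{t\ge0}e^{\gamma t}\|w(t)\|_{C^{k+1}(\mathcal N)}<\infty .
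\]
If $|w|_2\le\varepsilon_2$, then \eqref{eq:lobe} has a smooth solution $Z=Z_*(\cdot+t)+\xi$ with
\[
\sup_{t\ge0}e^{\gamma t}\|\xi(t)\|_{C^2}\le C|w|_2,\qquad\sup_{t\ge0}e^{\gamma t}\|\xi(t)\|_{C^k}<\infty\quad\text{for all }k .
\]
The map $w\mapsto\xi$ is Lipschitz from $|\cdot|_2$ to the first of these norms.
\end{prop}
\begin{proof}
By Lemma \ref{lem:U}, in each $C^k$ the equation reads
\begin{equation}\label{eq:xi}
\partial_t\xi=A(t)\xi+h,\qquad h=N(t,\xi)+w\big(Z_*(\cdot+t)+\xi,t\big).
\end{equation}
Here $A(t)=DU(Z_*(\cdot+t))$ is $\tau$-periodic and norm-continuous. The term $N$ is smooth and vanishes to second order at $\xi=0$, uniformly in $t$. Let $\Phi(t,s)$ be the evolution operator of $A$, and put $\mathcal M=\Phi(\tau,0)$.

By Lemma \ref{lem:U}(ii) and Duhamel's formula, $\mathcal M$ is a compact perturbation of multiplication by $M(\alpha)$. Here $M(\alpha)$ is the monodromy matrix of the ODE $\xi'=\nabla v_*(Z_*(\alpha+t))\xi$. It has determinant one and fixes $Z_*'(\alpha)\ne0$, so $(M-I)^2=0$. Thus $\mathcal M-\lambda$ is Fredholm of index zero for $\lambda\neq1$. By analytic Fredholm theory, the spectrum of $\mathcal M$ outside $\{1\}$ consists of isolated eigenvalues of finite multiplicity.

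Choose $\gamma\in(0,\gamma_0)$ so that the circle $|\lambda|=e^{-\gamma\tau}$ avoids the spectrum on every $C^k$, $k\ge2$. Only countably many values are excluded. The Riesz projection $\mathcal P$ associated with the interior of this circle has finite rank. Its versions on the spaces $C^k$ are restrictions of one another, because the resolvents are. As $C^k$ is dense in $C^2$, they all have the same range, which therefore consists of smooth functions.

Put $\mathcal P(t)=\Phi(t,0)\mathcal P\,\Phi(0,t)$. For each $k$ there is $\epsilon>0$ such that, on $C^k$,
\[
\begin{aligned}
\|\Phi(t,s)\mathcal P(s)\|&\le Ce^{-(\gamma+\epsilon)(t-s)}&&(t\ge s),\\
\|\Phi(t,s)(I-\mathcal P(s))\|&\le Ce^{(\gamma-\epsilon)(s-t)}&&(t\le s).
\end{aligned}
\]
Let $t_0$ be a multiple of $\tau$ and let $\zeta$ lie in the range of $\mathcal P$. Among functions which are $O(e^{-\gamma t})$ on $[t_0,\infty)$, equation \eqref{eq:xi} with $\mathcal P\xi(t_0)=\zeta$ is equivalent to
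\[
\xi(t)=\Phi(t,t_0)\zeta+\int_{t_0}^t\Phi(t,s)\mathcal P(s)h\,ds-\int_t^\infty\Phi(t,s)(I-\mathcal P(s))h\,ds .
\]
Suppose that $\zeta$ and $\sup_{t\ge t_0}e^{\gamma(t-t_0)}\|w\|_{C^{k+1}}$ are small, depending on $k$ but not on $t_0$. Then the right side is a contraction on a small ball for the norm $\sup_{t\ge t_0}e^{\gamma(t-t_0)}\|\xi\|_{C^k}$. The fixed point is bounded linearly by the data and is Lipschitz in them. Taking $k=2$, $t_0=0$ and $\zeta=0$ defines $\xi$.

Now fix any $k$ and take $t_0$ large. Both $\zeta=\mathcal P\xi(t_0)$ and the forcing after time $t_0$ are $O(e^{-\gamma t_0})$, so the contraction in $C^k$ applies. Its fixed point is small in the $C^2$ norm, and by uniqueness it equals $\xi$ on $[t_0,\infty)$. The bound in Lemma \ref{lem:U}(i) and Gr\"onwall's inequality carry the $C^k$ regularity back to $t=0$.
\end{proof}

\subsection{Coupling the disk and the lobes}
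Given an admissible $b$, take $E(t)$ from Proposition \ref{prop:disk} and put $w=G*\one_{E(t)}$. The wake has positive distance from $\mathcal N$, so Lemma \ref{lem:K}(i) and \eqref{eq:mass} give
\begin{equation}\label{eq:w}
\|w(t)\|_{C^{k+1}(\mathcal N)}\le C_kd\,e^{-\gamma_0t}\qquad\text{for every }k .
\end{equation}
For small $d$, Proposition \ref{prop:LP} applies. Let $W(t)$ be the union of the resulting lobe and its mirror image. The right lobe stays in $\mathcal N$, and $|W(t)\triangle W|\le Cde^{-\gamma t}$. Define
\[
\tilde b(t)=G*\big(\one_{W(t)}+\one_{E(t)}-\one_W\big).
\]
By Lemma \ref{lem:K}(iv), $\|\tilde b(t)\|_{C^{1,1/2}}\le Cd^{1/4}$. So $\tilde b$ is admissible for small $d$. The sets $W(t)$ and $E(t)$ are carried by divergence-free fields with a fixed bound, and $\nabla G\in L^1(\Sp)$. Hence $|\partial_t\tilde b|\le M_0$ for a constant $M_0$ independent of $b$.

The admissible fields which are $M_0$-Lipschitz in time form a convex set that is compact for locally uniform convergence. We have shown that $b\mapsto\tilde b$ preserves this set. To check continuity, let $b_n\to b$. The initial disks converge by Proposition \ref{prop:disk}(i), and the flows converge locally uniformly. Thus $|E_n(t)\triangle E(t)|\to0$ locally uniformly in time. Since $\gamma<\gamma_0$, the bound \eqref{eq:w} then gives $|w_n-w|_2\to0$. By Proposition \ref{prop:LP} the lobes converge, and so $\tilde b_n\to\tilde b$.

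The Schauder--Tychonoff theorem provides a fixed point $b=\tilde b$. For it,
\[
v=v_*+b=G*\one_{W(t)\cup E(t)}-Ve_2 ,
\]
and both $W(t)$ and $E(t)$ are transported by $v$. Hence $Vte_2+(W(t)\cup E(t))$ is the patch solution of \eqref{eq:B} with the smooth datum $P_0=W(0)\cup E_0$. It is smooth for all time by Corollary \ref{cor:up}. For small $r_0$ and $d$, the set $P_0$ is as close to $B_1$ as claimed.

\subsection{The tip of the cusp}
We first show that
\begin{equation}\label{eq:D2}
\|\nabla^2v(t)\|_{L^\infty(Q)}\le C(1+t),\qquad\|b(t)\|_{C^1(Q)}\le Ce^{-\gamma t/4}.
\end{equation}
The field of the lobes is uniformly smooth on $Q$. For $E_0$, use a fixed level-set function of the unit disk, rescaled so that $|\nabla\varphi|=1$ on $\partial E_0$ and $[\nabla\varphi]_{C^{1/2}}\le Cd^{-1/2}$. Transport it by $v$, which is uniformly bounded in $C^{1,1/2}$. Lemma \ref{lem:BC} then applies to $E(t)$ with $\ell=de^{-Ct}/C$. Since $|E(t)|^{1/2}=\sqrt\pi d$, the first bound follows with $C$ independent of $d$.

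For the second bound, apply Lemma \ref{lem:K}(iv) to $W(t)\triangle W$ and to $E(t)\cap\{x_2\ge-3\}$. Both have area $O(e^{-\gamma t})$. The rest of $E(t)$ is handled by Lemma \ref{lem:K}(i) and \eqref{eq:mass}.

Let $p(t)$ be the trajectory which starts at the point of $\Sigma$ on the axis, and let $s(t)$ be its $y$-coordinate. For any other trajectory in $Q$, put $z=y-s(t)$. Since $v_2$ is even in $x_1$, \eqref{eq:D2} gives
\begin{equation}\label{eq:z}
z'=m(t)z+e(t),\qquad|e(t)|\le C(1+t)\,x_1(t)^2 .
\end{equation}
Here $m(t)\ge a-\nu$ is the average of $\partial_2v_2$ on the axis between the heights $s(t)$ and $y(t)$.

\begin{prop}\label{prop:tip}
For small $d$, the point $p(0)$ is the top of the disk $E_0$.
\end{prop}
\begin{proof}
Along the trajectory from $(\alpha,g(\alpha))$, the function $z$ is bounded and $|x_1|\le|\alpha|$. Integrating \eqref{eq:z} from $t=\infty$ gives
\[
|g(\alpha)-g(0)|\le C\alpha^2\int_0^\infty(1+t)e^{-(a-\nu)t}\,dt=C_1\alpha^2 .
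\]
The upper half of $\partial E_0$ lies at least $\alpha^2/(2d)$ below its top at abscissa $\alpha$. If $1/(2d)>C_1$, it can touch $\Sigma$ only on the axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\sigma(t)=\partial_2v_2(p(t),t)=-\partial_1v_1(p(t),t),\qquad\lambda(t)=\exp\Big(-\int_0^t\sigma\Big).
\]
By \eqref{eq:D2}, the bounded function $s$ solves $s'=m_*(t)s+O(e^{-\gamma t/4})$, where $m_*\ge a-\nu$ is an average of $\partial_2v_{*,2}$. Hence $s=O(e^{-\gamma t/4})$, and then $\sigma=a+O(e^{-\gamma t/4})$. In particular $p(t)\to x_*$, and $e^{at}\lambda(t)$ has a positive limit.

Follow the boundary particle which starts near $p(0)$ with abscissa $\alpha$, and let $\alpha\to0$. Uniformly on bounded time intervals we have $x_1(t)=\alpha\lambda(t)(1+o(1))$ and $m(t)\to\sigma(t)$. The curve $\partial E(t)$ is smooth with horizontal tangent at $p(t)$, so $-2z(t)/x_1(t)^2\to\kappa(t)$. Equivalently, $-2\lambda(t)z(t)/\alpha^2\to\lambda(t)^3\kappa(t)$. Integrate \eqref{eq:z} from $t_1$ to $t_2$, divide by $\alpha^2$ and pass to the limit. This gives
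\[
\big|\lambda(t_2)^3\kappa(t_2)-\lambda(t_1)^3\kappa(t_1)\big|\le C\int_{t_1}^{t_2}(1+t)\lambda(t)^3\,dt .
\]
Since $\lambda(t)\le e^{-(a-\nu)t}$ and $\kappa(0)=1/d$, the quantity $\lambda^3\kappa$ converges to a limit which is at least $1/d-C$. This is positive for small $d$, which proves (i).

By Proposition \ref{prop:disk}(ii), the lowest point of $E_0$ is at height at most $C-c_1t$ at time $t$. The axis is invariant, so $\overline{E(t)}$ contains the segment from this particle to $p(t)$. This and the isoperimetric inequality give (ii).

Finally, fix $H>0$. A particle of $E(t)$ with $x_2\ge-H$ is either still in $Q$ or left $Q$ after time $t-H/c_1$. Since $|v_1|\le C|x_1|$, it satisfies $|x_1|\le C_He^{-(a-\nu)t}$. It also satisfies $y\le s(t)+|x_1|$, since otherwise \eqref{eq:cone} would force it out through the top of $Q$. Together with the segment just found, this shows that $\overline{E(t)}$ converges locally to the ray. The convergence of $\partial W(t)$ is part of Proposition \ref{prop:LP}. This proves (iii).
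\end{proof}

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}
We use the potential energy, as in \cite{KPY,P,GGHSY}. What bounds it here is the contact between the patch and its horizontal translate. Let $\theta$ be the periodic indicator of the patch. Then $u=\nabla^\perp\psi$, where $\psi$ is periodic and $\Delta^2\psi=-\partial_1\theta$. We have
\begin{equation}\label{eq:energy}
\frac d{dt}\int_{P(t)}x_2\,dx=\int_{\T^2}\theta u_2\,dx=\|\Delta^{-1}\partial_1\theta\|_{L^2}^2=:\mathcal E(t).
\end{equation}
Fix $t_1>0$ and put $S=1+\sup_{t\le t_1}(L+\kappa_{\max})$, which we may assume is finite. Constants below depend only on $P_0$.

\begin{prop}\label{prop:upper}
We have $\int_0^{t_1}\mathcal E\,dt\le CS^2$.
\end{prop}
\begin{proof}
By symmetry, an arc of $\partial P_0$ joins two points $(\mp\frac12,y_0)$. The endpoints of its image $\Gamma(t)$ always differ by $e_1$. The integral $J=\int_{\Gamma(t)}x_2\,dx_1$ is conserved, because
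\[
J'=\int_{\Gamma(t)}(u_2\,dx_1-u_1\,dx_2)=\int_{\Gamma(t)}d\psi=0 .
\]
For $q\in\Gamma(t)$ we get $|q_2-J|=|\int_{\Gamma(t)}(q_2-x_2)\,dx_1|\le S^2$. Thus $|x_2|\le CS^2$ on $P(t)$, and \eqref{eq:energy} gives the claim.
\end{proof}

\begin{prop}\label{prop:lower}
For $t\le t_1$ we have $\mathcal E(t)\ge S^{-28}/C$.
\end{prop}
\begin{proof}
By symmetry the line $\{x_1=\frac12\}$ is invariant, so $\partial P(t)$ never crosses it. Let $\eta=1/(10S)$. In the strip $\frac12-\eta<x_1<\frac12$, the tangent makes an angle less than $\pi/4$ with the vertical. Otherwise the curvature bound would make the curve cross the line within arclength $1/(4S)$.

For the same reason, $x_2$ is strictly monotone along the curve within arclength $1/(4S)$ of any point of this strip. So the curve has at most $CS^2$ points in the strip at any given height modulo one. It follows that
\[
m(x_2)=\frac1\eta\int_{1/2-\eta}^{1/2}\theta\,dx_1
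\]
is Lipschitz with constant $CS^3$.

Let $\bar\theta(x_2)$ be the horizontal mean of $\theta$, and put $e=\|\theta-\bar\theta\|_{L^1}$. As $\theta$ takes only the values $0$ and $1$, we have $e=2\int\bar\theta(1-\bar\theta)\,dx_2$. Also $\|m-\bar\theta\|_{L^1}\le e/\eta$. Therefore
\[
\int m(1-m)\,dx_2\le\frac{2e}\eta,\qquad\Big|\int m\,dx_2-|P_0|\Big|\le\frac e\eta .
\]
Since $0<|P_0|<1$, either $e/\eta\ge1/C$, or $m$ takes values both below $\frac13$ and above $\frac23$. In the second case the Lipschitz bound gives $\int m(1-m)\,dx_2\ge S^{-3}/C$. In both cases $e\ge S^{-4}/C$.

Now mollify $\theta-\bar\theta$ at scale $\ell$. Its total variation is at most $2S$, so the error is at most $C\ell S$ in $L^1$. The mollified function has horizontal mean zero, and Poincar\'e's inequality in $x_1$ bounds its $L^2$ norm by $C\ell^{-2}\mathcal E^{1/2}$. Hence
\[
S^{-4}\le C\ell S+C\ell^{-2}\mathcal E^{1/2}.
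\]
Taking $\ell$ to be a small multiple of $S^{-5}$ gives $\mathcal E^{1/2}\ge S^{-14}/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Propositions \ref{prop:upper} and \ref{prop:lower} give $t_1\le CS^{30}$. The isoperimetric inequality bounds $L$ from below, so $S$ is comparable to $\sup_{t\le t_1}(L+\kappa_{\max})$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BC} A. Bertozzi and P. Constantin, Global regularity for vortex patches, \emph{Comm. Math. Phys.} 152 (1993), 19--28.
\bibitem{BM} M. Bonnivard and A. Mecherbet, On the instability of travelling wave solutions for the transport-Stokes equation, arXiv:2311.14555.
\bibitem{Ch} J.-Y. Chemin, Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 26 (1993), 517--542.
\bibitem{D} S. Denisov, The sharp corner formation in 2D Euler dynamics of patches: infinite double exponential rate of merging, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 675--705.
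\bibitem{GGHSY} F. Gancedo, R. Granero-Belinch\'on, Z. Hu, E. Salguero and Y. Yao, Unstable interface dynamics for gravity Stokes flow, arXiv:2601.18460.
\bibitem{GGS} F. Gancedo, R. Granero-Belinch\'on and E. Salguero, On the global well-posedness of interface dynamics for gravity Stokes flow, \emph{J. Differential Equations} (2025).
\bibitem{G} H. Grayer II, Dynamics of density patches in infinite Prandtl number convection, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2207.09738.
\bibitem{KL} A. Kiselev and C. Li, Global regularity and fast small-scale formation for Euler patch equation in a smooth domain, arXiv:1806.07744.
\bibitem{KPY} A. Kiselev, J. Park and Y. Yao, Small scale formation for the 2D Boussinesq equation, arXiv:2211.05070.
\bibitem{KS} A. Kiselev and V. \v{S}ver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} 180 (2014), 1205--1220.
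\bibitem{KoL} C. J. Koh and L. G. Leal, The stability of drop shapes for translation at zero Reynolds number through a quiescent fluid, \emph{Phys. Fluids A} 1 (1989), 1309--1313.
\bibitem{LXY} O. Lazar, L. Xue and J. Yang, Global regularity and infinite Prandtl number limit of temperature patches for the 2D Boussinesq system, arXiv:2405.02137.
\bibitem{LZ} Z. Lin and C. Zeng, Unstable manifolds of Euler equations, \emph{Comm. Pure Appl. Math.} 66 (2013), 1803--1836.
\bibitem{M} A. Mecherbet, On the sedimentation of a droplet in Stokes flow, arXiv:2007.02597.
\bibitem{N} J. Norbury, A steady vortex ring close to Hill's spherical vortex, \emph{Proc. Cambridge Philos. Soc.} 72 (1972), 253--284.
\bibitem{P} J. Park, Growth of curvature and perimeter of temperature patches in the 2D Boussinesq equations, arXiv:2309.11232.
\end{thebibliography}
\end{document}
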